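\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\n}{\vec{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Multiple Askey--Wilson polynomials, Nikishin systems and the convergence of multiple orthogonal expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Nikishin systems have multiple orthogonal expansions that converge in $L^2$. When the first measure has an
almost everywhere positive density on an interval, this happens if and only if the second measure is discrete, with mass points $x_k$ such that
$\sum 1/|x_k|<\infty$. The polynomials are then a Riesz basis. Their recurrence relation tends to the Chebyshev
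three-term recurrence if and only if $|x_k|\to\infty$, and in that case its outer diagonals are summable if and only if $\sum 1/|x_k|<\infty$.
Multiple Askey--Wilson polynomials behave in the same way for any number of weights, also when their common factor is replaced by an
arbitrary measure: they are exponentially close to ordinary orthogonal polynomials, uniformly in the multi-index.
\end{abstract}

\section{Introduction}   \label{sec:intro}
Multiple orthogonal polynomials come with a Fourier series and with a recurrence relation that has more than three terms.
This paper asks when the series converges in $L^2$, and when the extra terms of the recurrence disappear in the limit.
Section \ref{sec:2} contains two perturbation results for ordinary orthogonal polynomials.
In Section \ref{sec:3} we treat the multiple Askey--Wilson polynomials of Nuwacu and Van Assche \cite{NVA}, with an arbitrary measure in
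place of the common factor of the weights. We show that they are exponentially close to the orthogonal polynomials of a single
measure (Section \ref{sec:3.2}), and we deduce convergence of the expansions, strong asymptotics, and the asymptotics of the
nearest neighbor recurrence coefficients (Section \ref{sec:3.3}).
Section \ref{sec:4} identifies the Nikishin systems which share this behavior, with necessary and sufficient conditions for the
expansions (Theorem \ref{thm:basis}) and for the recurrence relation (Theorem \ref{thm:rec}).
Along the way we prove that, for any compactly supported system, an asymptotically three-term recurrence forces the ratios of the weights
to be meromorphic in the whole plane (Theorem \ref{thm:mero}).

\subsection{Orthogonal polynomials on an interval}
Let $\Delta=[-1,1]$. The letters $\sigma$ and $\nu$ denote finite positive measures on $\Delta$ with infinite support, $\|\cdot\|_\nu$ is the norm of
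$L^2(\nu)$, and $\cP_N$ is the space of real polynomials of degree less than $N$. We write $\pi_N(x;\nu)$ for the monic orthogonal polynomial,
$h_N(\nu)=\|\pi_N\|_\nu^2$, and $p_N=\pi_N/\sqrt{h_N}$. Points outside $\Delta$ are written as
\[   z=\xi(v)=\tfrac12(v+v^{-1}), \qquad 0<|v|<1 . \]
If $J_N$ is the $N\times N$ Jacobi matrix, then $z-J_N$ maps the vector $(p_0(z),\ldots,p_{N-1}(z))$ to a vector of length at most $|p_N(z)|$. Hence
\begin{equation}  \label{resolvent}
   |R(z)| \leq \frac{\|R\|_\nu \, |p_N(z;\nu)|}{\dist(z,\Delta)}, \qquad R\in\cP_N,\ z\notin\Delta .
\end{equation}
Let $d\omega=dx/(\pi\sqrt{1-x^2})$ and let $T_k$ be the Chebyshev polynomials.
We use the following extension of Rakhmanov's theorem, which is the case $Q_N=1$.

\begin{theorem}[L\'opez Lagomasino \cite{Lop}, see also \cite{CL}]  \label{thm:lopez}
Suppose that $\sigma'>0$ almost everywhere on $\Delta$. Let $Q_N$ be polynomials of degree at most $N$, positive on $\Delta$, with zeros outside a fixed
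neighborhood of $\Delta$, and put $\nu_N=\sigma/Q_N$. For fixed integers $i,j$ and $f\in C(\Delta)$ one has, as $N\to\infty$,
\[  \frac{h_{N+j+1}(\nu_N)}{h_{N+j}(\nu_N)}\to\frac14, \qquad
    \int f\, p_{N+i}(x;\nu_N)p_{N+j}(x;\nu_N)\,d\nu_N \to \int f\,T_{|i-j|}\,d\omega , \]
and $\pi_{N+j+1}(z;\nu_N)/\pi_{N+j}(z;\nu_N)\to 1/(2v)$ locally uniformly outside $\Delta$.
\end{theorem}

\subsection{Multiple orthogonal polynomials}
Let $r\geq2$ and $d\mu_j=w_j\,d\sigma$ for $1\leq j\leq r$, with bounded real functions $w_j$. For a multi-index $\n$ of size
$N=|\n|=n_1+\cdots+n_r$ put
\[   E_{\n}=\operatorname{span}\{x^kw_j : 0\leq k<n_j,\ 1\leq j\leq r\}. \]
The index is normal if no nonzero element of $\cP_N$ is orthogonal to $E_{\n}$ in $L^2(\sigma)$. There is then a unique monic polynomial $P_{\n}$ of degree $N$
orthogonal to $E_{\n}$, the type II multiple orthogonal polynomial. There is also a projection $\Pi_{\n}$ of $L^2(\sigma)$ onto $\cP_N$ with kernel $E_{\n}^\perp$.

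A path is a sequence $\n(N)$ with $|\n(N)|=N$ in which each step raises one component by one. Along a path we write $P_N$ and $\Pi_N$.
If all indices of the path are normal, then $\Pi_Nf$ is the $N$th partial sum of the \emph{multiple orthogonal expansion}
$\sum_k\langle f,L_k\rangle P_k$, where the $L_k$ are the type I functions, biorthogonal to the $P_k$.
The step-line is the path with $n_1\geq\cdots\geq n_r\geq n_1-1$. If its indices are normal, then
\begin{equation}  \label{step}
   xP_N=P_{N+1}+\sum_{k=0}^r\gamma_{N,k}P_{N-k}, \qquad \gamma_{N,r}\neq0 \textup{ for } N\geq r .
\end{equation}
We call the $\gamma_{N,k}$ with $k\geq2$ the outer diagonals. If $\n$ and its neighbors are normal, one also has the nearest neighbor relations \cite{VA}
\begin{equation}  \label{NN}
   xP_{\n}=P_{\n+\vec e_k}+\beta_{\n,k}P_{\n}+\sum_{j=1}^r\alpha_{\n,j}P_{\n-\vec e_j}, \qquad 1\leq k\leq r .
\end{equation}

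Asymptotic results for general measures have mostly concerned Angelesco systems and Nikishin systems on compact intervals.
For Nikishin systems, ratio asymptotics were obtained in \cite{ALR}, periodic limits of the coefficients in \eqref{step} in \cite{AKLR},
and strong asymptotics in \cite{Apt, LVA}. Strong asymptotics for Angelesco systems under Szeg\H{o} conditions are in \cite{ADY}.
Weak asymptotics for Nikishin systems with a discrete second measure are in \cite{ALM}, and weak limits of the diagonal of the kernel of $\Pi_N$ are in \cite{SVA}.
We know of no earlier criterion for the convergence of $\Pi_Nf$ for all $f\in L^2(\sigma)$.

Nuwacu and Van Assche \cite{NVA} found explicit multiple Askey--Wilson polynomials. They noticed that the ratios of the weights are meromorphic, suggested that these
polynomials could shed light on Nikishin systems, and asked about their nearest neighbor recurrence relations. Those remarks are the starting point here.
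They also assert that the weights form an AT-system. We do not use this assertion. Theorem \ref{thm:compare} proves the Chebyshev property for all but finitely many multi-indices.

\section{Perturbations of orthogonal polynomials}  \label{sec:2}
Let $\Omega$ be the interior of an ellipse with foci $\pm1$. The first result uses the familiar exponential decay of analytic functions of a band matrix, as in \cite{DMS}.
It is important that the constants do not depend on the measure.

\begin{proposition}  \label{prop:pert}
There are $\delta\in(0,1)$ and $\varepsilon_0,C>0$, depending only on $\Omega$, with the following property. If $u$ is holomorphic on $\Omega$, real on $\Delta$, and
$|u-1|\leq\varepsilon\leq\varepsilon_0$ on $\Omega$, then for all $\nu$ and $N$
\[   \pi_N(x;u\nu)=\pi_N(x;\nu)+\sqrt{h_N(\nu)}\,\sum_{l=1}^Nc_l\,p_{N-l}(x;\nu), \]
where
\[   |c_l|\leq C\varepsilon\delta^l, \qquad \Bigl|c_l+\int(u-1)p_Np_{N-l}\,d\nu\Bigr|\leq C\varepsilon^2\delta^l . \]
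\end{proposition}

\begin{proof}
By Bernstein's theorem there is $\delta_0<1$ such that $u-1$ is within $C\varepsilon\delta_0^m$ of $\cP_m$, uniformly on $\Delta$, for every $m\geq0$.
The product $p_ip_j$ is orthogonal to $\cP_{|i-j|}$. Therefore $M_{l,k}=\int(u-1)p_{N-l}p_{N-k}\,d\nu$ satisfies $|M_{l,k}|\leq C\varepsilon\delta_0^{|l-k|}$.
The orthogonality conditions for $\pi_N(x;u\nu)$ are
\[   c_l+\sum_{k=1}^NM_{l,k}c_k=-M_{l,0}, \qquad 1\leq l\leq N . \]
Fix $\delta\in(\delta_0,1)$. For the norm $\max_l|c_l|\delta^{-l}$, the matrix $(M_{l,k})$ and the right-hand side both have norm $O(\varepsilon)$. The Neumann series gives both estimates.
\end{proof}

Recall that a Riesz basis is the image of an orthonormal basis under a bounded invertible operator.

\begin{proposition}  \label{prop:riesz}
Let $g_N$ and $g$ be holomorphic and zero-free on $\Omega$, and positive on $\Delta$, with $g_N/g\to1$ uniformly on $\Omega$. Let $P_N$ be monic of degree $N$, with
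\[   \|P_N-\pi_N(\cdot\,;g_N\sigma)\|_\sigma\leq\varepsilon_N\|\pi_N(\cdot\,;g_N\sigma)\|_\sigma, \qquad \sum\varepsilon_N^2<\infty . \]
Then the polynomials $P_N/\|P_N\|_\sigma$ are a Riesz basis of $L^2(\sigma)$, and $P_N(z)/\pi_N(z;g\sigma)\to1$ locally uniformly outside $\Delta$.
\end{proposition}

\begin{proof}
Put $\nu=g\sigma$, so that $\|\cdot\|_\nu$ and $\|\cdot\|_\sigma$ are equivalent. Define $T$ on the orthonormal basis of $L^2(\nu)$ by $Tp_N=P_N/\sqrt{h_N(\nu)}$.
Then $T=I+K_1+K_2$, where
\[   K_1p_N=\frac{\pi_N(\cdot\,;g_N\sigma)-\pi_N(\cdot\,;\nu)}{\sqrt{h_N(\nu)}}, \qquad K_2p_N=\frac{P_N-\pi_N(\cdot\,;g_N\sigma)}{\sqrt{h_N(\nu)}} . \]
By Proposition \ref{prop:pert}, $K_1$ is a finite rank operator plus a sum over $l\geq1$ of weighted shifts. The $l$th shift has norm $O(\delta^l)$ and weights that tend to zero.
So $K_1$ is compact, and $K_2$ is Hilbert--Schmidt. The range of $T$ is therefore closed. It contains all polynomials, so $T$ is onto, and by the Fredholm alternative it is invertible.
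Finally $\|Tp_N-p_N\|_\nu\to0$, which gives the last statement by \eqref{resolvent}.
\end{proof}

Observe that multiplication by $x$ has the matrix $T^{-1}JT$ in the basis $(Tp_N)$, where $J$ is the Jacobi matrix of $g\sigma$.
Whenever the proposition applies, the recurrence matrix of the $P_N$ is thus similar to a self-adjoint operator, after a diagonal scaling.

\section{Multiple Askey--Wilson polynomials}  \label{sec:3}
Let $0<q<1$ and $x=\cos\theta$. For $|v|<1$ put
\[   \varphi_v(x)=\frac{1}{(ve^{i\theta},ve^{-i\theta};q)_\infty}=\prod_{k=0}^\infty\frac{1}{1-2vq^kx+v^2q^{2k}} . \]
Fix nonzero $a_1,\ldots,a_r\in(-1,1)$ with $a_i/a_j\notin q^{\mathbb Z}$ for $i\neq j$. In this section
\[   d\mu_j=\varphi_{a_j}\,d\sigma, \qquad 1\leq j\leq r, \]
with an arbitrary $\sigma$. The multiple Askey--Wilson polynomials of \cite{NVA} correspond to
\begin{equation}  \label{AWsigma}
   d\sigma=\frac{(e^{2i\theta},e^{-2i\theta};q)_\infty\,d\theta}{(be^{i\theta},be^{-i\theta},ce^{i\theta},ce^{-i\theta},de^{i\theta},de^{-i\theta};q)_\infty},
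   \qquad b,c,d\in(-1,1).
\end{equation}
The cases $d=0$ and $c=d=0$ give the multiple continuous dual $q$-Hahn and the multiple Al-Salam--Chihara polynomials.

Since $\varphi_{aq^k}/\varphi_a$ is a polynomial of degree $k$, the space $E_{\n}$ is spanned by the $\varphi_a$ with $a$ in the $N$-point set
\[   \cA_{\n}=\{a_jq^k : 0\leq k<n_j,\ 1\leq j\leq r\} . \]
We will compare $P_{\n}$ with the orthogonal polynomials of
\[   \nu_{\n}=g_{\n}\sigma, \qquad g_{\n}(x)=\prod_{a\in\cA_{\n}}\frac1{1-2ax+a^2} . \]
Fix $\rho$ with $\max|a_j|<\rho<1$. Let $\Gamma$ be the ellipse $\{\xi(v):|v|=\rho\}$, let $\Omega$ be its interior, and put
\[   \kappa=q\Bigl(\frac{1+\rho}{1+q\rho}\Bigr)^2 . \]
Then $\kappa<1$, because $(1-\sqrt q)(1-\rho\sqrt q)>0$. The sums $\sum_{a\in\cA_{\n}}|a|$ are bounded, so $|g_{\n}|$ is bounded above and below on $\overline\Omega$, uniformly in $\n$.
In Sections \ref{sec:3.1} and \ref{sec:3.2} the constants $C$ and $N_0$ depend only on $q,\rho,a_1,\ldots,a_r$.

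\subsection{An expansion of the Cauchy kernel}  \label{sec:3.1}
The $q$-Gauss sum \cite[\S1.5]{GR}, with upper parameters $ve^{i\theta},ve^{-i\theta}$ and lower parameter $qv^2$, is
\[   \sum_{j=0}^\infty\frac{(ve^{i\theta},ve^{-i\theta};q)_j}{(q,qv^2;q)_j}\,q^j=\frac{(qve^{i\theta},qve^{-i\theta};q)_\infty}{(q,qv^2;q)_\infty} . \]
Multiplication by $(q,qv^2;q)_\infty\varphi_v(x)$ gives
\begin{equation}  \label{cauchy}
   \frac1{1-2vx+v^2}=\sum_{j=0}^\infty\psi_j(v)\varphi_{q^jv}(x), \qquad \psi_j(v)=q^j(q^{j+1},q^{j+1}v^2;q)_\infty .
\end{equation}
The next lemma says that, for measures which annihilate $E_{\n}$, the term $j=0$ dominates all the others.

\begin{lemma}  \label{lem:key}
Let $N=|\n|\geq N_0$, let $\lambda$ be a finite real measure on $\Delta$ which annihilates $E_{\n}$, and let $W$ be a monic polynomial of degree $N$ with all its zeros in $\Delta$.
Put $\Lambda=\int|W|g_{\n}\,d|\lambda|$. Then
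\begin{equation}  \label{key1}
   \Bigl|\int Rg_{\n}\,d\lambda\Bigr|\leq C\kappa^N\Lambda\max_\Gamma\Bigl|\frac RW\Bigr|, \qquad R\in\cP_N .
\end{equation}
Moreover, with $Y(v)=\int\varphi_v\,d\lambda$ and $M(v)=W(\xi(v))g_{\n}(\xi(v))$,
\begin{equation}  \label{key2}
   \Bigl|\psi_0(v)M(v)Y(v)-\int\frac{Wg_{\n}\,d\lambda}{1-2vx+v^2}\Bigr|\leq C\kappa^N\Lambda, \qquad |v|\leq\rho/2 .
\end{equation}
\end{lemma}

\begin{proof}
If $\cos\theta_1,\ldots,\cos\theta_N$ are the zeros of $W$, then
\begin{equation}  \label{M}
   M(v)=2^{-N}\,\frac{\prod_{k=1}^N(1-ve^{i\theta_k})(1-ve^{-i\theta_k})}{\prod_{a\in\cA_{\n}}(v-a)(1-av)} .
\end{equation}
The function $Y$ vanishes on $\cA_{\n}$. Hence $Z=MY$ is holomorphic for $|v|<1$, and so is $1/M$.

Let $|v|=\rho$ and $0<t\leq q$. We have $|1-w|/|1-tw|\leq(1+\rho)/(1+t\rho)$ for $|w|=\rho$. The function $t(1+\rho)^2/(1+t\rho)^2$ increases with $t$, so it is at most $\kappa$.
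Therefore
\begin{equation}  \label{Mratio}
   \Bigl|\frac{M(v)}{M(tv)}\Bigr|\leq C\prod_{a\in\cA_{\n}}\Bigl(\frac{1+\rho}{1+t\rho}\Bigr)^2\Bigl(t+\frac{|a|}\rho\Bigr)
   \leq C\prod_{a\in\cA_{\n}}\Bigl(\kappa+\frac{4|a|}\rho\Bigr)\leq C\kappa^N .
\end{equation}
For $z=\xi(v)$ define
\[   X=W(z)g_{\n}(z)\int\frac{d\lambda(x)}{z-x}, \qquad X_-=\int\frac{W(x)g_{\n}(x)\,d\lambda(x)}{z-x}, \qquad X_+=X-X_- . \]
Since $z-x=(1-2vx+v^2)/(2v)$, the expansion \eqref{cauchy} gives, on the circle $|v|=\rho$,
\[   X=2v\psi_0(v)Z(v)+U(v), \qquad U(v)=2v\sum_{j=1}^\infty\psi_j(v)\frac{M(v)}{M(q^jv)}Z(q^jv) . \]
Let $\|\cdot\|$ be the $L^2$ norm on this circle. We have $\|Z(q^j\cdot)\|\leq\|Z\|$ and $|\psi_j|\leq Cq^j$, so \eqref{Mratio} gives $\|U\|\leq C\kappa^N\|Z\|$.
The function $\psi_0$ has no zeros on the circle. For large $N$ it follows that $\|Z\|\leq C\|X\|$, and so $\|U\|\leq C\kappa^N\|X\|$.

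As a function of $z$, $X_+$ is holomorphic on $\overline\Omega$. Its Laurent series in $v$ is therefore symmetric, of the form $\sum_{m\in\mathbb Z}c_{|m|}v^m$.
Because $\rho<1$, the terms with $m\leq0$ carry at least half of $\|X_+\|^2$. These terms are the same for $X_+$ and for $U$, since
$X_-$ and $2v\psi_0Z$ are holomorphic for $|v|<1$ and vanish at $v=0$. Thus
\[   \|X_+\|\leq\sqrt2\,\|U\|\leq C\kappa^N\bigl(\|X_+\|+\|X_-\|\bigr) . \]
We also have $\|X_-\|\leq C\Lambda$. For $N\geq N_0$ we conclude that
\begin{equation}  \label{small}
   \|X_+\|+\|U\|\leq C\kappa^N\Lambda .
\end{equation}
For $R\in\cP_N$ the function $RX_-/W$ is holomorphic outside $\Delta$ and is $O(z^{-2})$ at infinity. Cauchy's formula therefore gives
\[   \int Rg_{\n}\,d\lambda=\frac1{2\pi i}\oint_\Gamma\frac RW\,X\,dz=\frac1{2\pi i}\oint_\Gamma\frac RW\,X_+\,dz , \]
and \eqref{key1} follows. The function $\psi_0Z-X_-/(2v)$ is holomorphic for $|v|<1$ and equals $(X_+-U)/(2v)$ on the circle, so \eqref{small} also gives \eqref{key2}.
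\end{proof}

\subsection{Comparison with ordinary orthogonal polynomials}  \label{sec:3.2}
Let $S_{\n}$ be the orthogonal projection of $L^2(\nu_{\n})$ onto $\cP_N$.

\begin{theorem}  \label{thm:compare}
There are constants $N_0$ and $C$ such that the following holds for every multi-index with $N=|\n|\geq N_0$ and for every measure $\sigma$.
\begin{enumerate}
\item[\textup{(i)}] No nontrivial combination of the $\varphi_a$, $a\in\cA_{\n}$, has $N$ distinct zeros in $\Delta$. The index $\n$ is normal, and $P_{\n}$ has $N$ simple zeros in $(-1,1)$.
\item[\textup{(ii)}] With $\pi_N=\pi_N(\cdot\,;\nu_{\n})$ one has
\[   \|P_{\n}-\pi_N\|_\sigma\leq C\kappa^N\|\pi_N\|_\sigma, \qquad \Bigl|\frac{P_{\n}(z)}{\pi_N(z)}-1\Bigr|\leq\frac{C\kappa^N}{\dist(z,\Delta)} . \]
\item[\textup{(iii)}] $\|\Pi_{\n}-S_{\n}\|\leq C\kappa^N$ in the operator norm of $L^2(\sigma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
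Suppose that $\lambda$ annihilates $E_{\n}$, and that $R\lambda$ is a nonzero measure of constant sign for some monic $R$ of degree $N-1$ with its zeros in $\Delta$.
Take $W=(x+1)R$ in \eqref{key1}. Since $0<\Lambda\leq2|\int Rg_{\n}\,d\lambda|$, we get $1\leq C\kappa^N$, which is false for large $N$.

If a matrix $(\varphi_a(x_k))$ with $N$ distinct points $x_k\in\Delta$ were singular, some nonzero $\lambda$ on these points would annihilate $E_{\n}$.
An $R$ that vanishes at all the points except one atom of $\lambda$ then gives the contradiction above.
If a nonzero polynomial $P$ orthogonal to $E_{\n}$ had fewer than $N$ sign changes in $(-1,1)$, we would take $\lambda=P\sigma$ and place the zeros of $R$ at the sign changes and at $-1$.
This proves (i).

Now let $f\in E_{\n}^\perp$. Apply \eqref{key1} with $\lambda=f\sigma$, $W=\pi_N$ and $R=S_{\n}f$. The left-hand side is $\|R\|_{\nu_{\n}}^2$.
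We have $\Lambda\leq\sqrt{h_N}\,\|f\|_{\nu_{\n}}$, and \eqref{resolvent} gives $\max_\Gamma|R/W|\leq C\|R\|_{\nu_{\n}}/\sqrt{h_N}$. Hence
\begin{equation}  \label{angle}
   \|S_{\n}f\|_{\nu_{\n}}\leq C\kappa^N\|f\|_{\nu_{\n}}, \qquad f\in E_{\n}^\perp .
\end{equation}
For $f=P_{\n}$ we have $S_{\n}f=P_{\n}-\pi_N$. This gives the first estimate in (ii), and the second follows from \eqref{resolvent}.
For an arbitrary $f$, apply \eqref{angle} to $f-\Pi_{\n}f$. In the norm of $L^2(\nu_{\n})$ this gives
\[   \|S_{\n}f-\Pi_{\n}f\|\leq C\kappa^N\|f-\Pi_{\n}f\|\leq C\kappa^N\bigl(\|f\|+\|S_{\n}f-\Pi_{\n}f\|\bigr), \]
which proves (iii).
\end{proof}

\subsection{Expansions, asymptotics and recurrence coefficients}  \label{sec:3.3}
For the finitely many indices that may fail to be normal, let $P_{\n}$ be any monic polynomial of degree $|\n|$. Put $g_\infty=\varphi_{a_1}\cdots\varphi_{a_r}$.

\begin{theorem}  \label{thm:AWbasis}
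For every $\sigma$ and every $f\in L^2(\sigma)$ one has $\Pi_{\n}f\to f$ in $L^2(\sigma)$ as $|\n|\to\infty$. Along every path the polynomials $P_N/\|P_N\|_\sigma$ are a Riesz basis.
If $\sigma'>0$ almost everywhere on $\Delta$, then along the step-line
\[   \max_\Delta|\Pi_Nf-S_Nf|\to0 , \]
where $S_Nf$ is the partial sum of the ordinary orthogonal expansion of $f$ for the measure $g_\infty\sigma$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem \ref{thm:compare}(iii), because $\|f-S_{\n}f\|_\sigma\leq C\dist(f,\cP_N)$.
Along a path each $n_j$ is eventually constant or tends to infinity. Hence $g_{\n}$ converges uniformly on $\Omega$, and Proposition \ref{prop:riesz} applies.

On the step-line $|g_{\n}-g_\infty|\leq Cq^{N/r}$. The polynomial $R=S_{\n}f-S_Nf$ satisfies
\[   \int R^2g_\infty\,d\sigma=\int R\,(S_{\n}f-f)(g_\infty-g_{\n})\,d\sigma , \]
so $\|R\|_\sigma\leq Cq^{N/r}\|f\|_\sigma$. Thus $\|\Pi_Nf-S_Nf\|_\sigma$ is exponentially small.
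If $\sigma'>0$ almost everywhere, then $\max_\Delta|R|\leq e^{o(N)}\|R\|_\sigma$ for all $R\in\cP_N$ \cite[Ch.~3 and 4]{ST}, which gives the last claim.
\end{proof}

Write $d\sigma=w(\theta)\,d\theta+d\sigma_s$ with $\sigma_s$ singular. If $\log w\in L^1(0,\pi)$, let $D$ be the outer function in the unit disk with $|D(e^{\pm i\theta})|^2=w(\theta)$.
Szeg\H{o}'s theorem \cite[Ch.~13]{Simon} says that $(2v)^N\pi_N(\xi(v);\sigma)\to D(0)/D(v)$ locally uniformly for $|v|<1$.

\begin{theorem}  \label{thm:szego}
If $\log w\in L^1(0,\pi)$, then as $|\n|\to\infty$ in any manner
\[   P_{\n}(\xi(v))=\bigl(1+o(1)\bigr)\,(2v)^{-|\n|}\,\frac{D(0)}{D(v)}\,\prod_{j=1}^r(a_jv;q)_{n_j}, \]
locally uniformly for $|v|<1$. For the multiple Askey--Wilson polynomials, $D(0)/D(v)=(bv,cv,dv;q)_\infty/(v^2;q)_\infty$.
\end{theorem}

\begin{proof}
It suffices to consider sequences along which each $n_j$ has a limit $m_j\leq\infty$. Then $g_{\n}\to g$ on $\Omega$, and the Szeg\H{o} function of $g\sigma$ is
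$D(v)/\prod_j(a_jv;q)_{m_j}$. Theorem \ref{thm:compare}(ii), Proposition \ref{prop:pert} and \eqref{resolvent} give $P_{\n}/\pi_N(\cdot\,;g\sigma)\to1$. Now apply Szeg\H{o}'s theorem to $g\sigma$.
\end{proof}

For one weight and the measure \eqref{AWsigma} this is the formula of Ismail and Wilson \cite{IW}.
The asymptotic form of the nearest neighbor coefficients does not depend on $\sigma$.

\begin{theorem}  \label{thm:NN}
Suppose that $\sigma'>0$ almost everywhere on $\Delta$, and put $u_j=a_jq^{n_j}$. If $|\n|\to\infty$ and $|\n|u_j\to0$ for every $j$, then the coefficients in \eqref{NN} satisfy
\[   \beta_{\n,j}\to0, \qquad \alpha_{\n,j}=\frac{1+o(1)}4\prod_{i\neq j}\frac{u_i}{u_i-u_j} . \]
\end{theorem}

\begin{proof}
Here $g_{\n}$ and $g_{\n\pm\vec e_j}$ tend to $g_\infty$. As in the previous proof, Rakhmanov's theorem for $g_\infty\sigma$ gives
$P_{\n+\vec e_j}/P_{\n}\to1/(2v)=z+O(1/z)$. This ratio is $z-\beta_{\n,j}+O(1/z)$ by \eqref{NN}, so $\beta_{\n,j}\to0$.
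The extremal property of $h_N$ and Rakhmanov's theorem also give $h_N(\nu_{\n})/h_{N-1}(\nu_{\n-\vec e_j})\to1/4$.

Use \eqref{key2} with $\lambda=P_{\n}\sigma$ and $W=\pi_N(\cdot\,;\nu_{\n})$. Then $\int Wg_{\n}\,d\lambda=h_N(\nu_{\n})$ and $\Lambda\leq Ch_N(\nu_{\n})$.
If $Nv\to0$, we get from \eqref{M}
\begin{equation}  \label{Yasym}
   \int P_{\n}\varphi_v\,d\sigma=\bigl(1+o(1)\bigr)\frac{2^Nh_N(\nu_{\n})}{(q;q)_\infty}\prod_{a\in\cA_{\n}}(v-a) .
\end{equation}
Put $u=u_j/q$, which belongs to $\cA_{\n}$. Integrate \eqref{NN} against $\varphi_u\,d\sigma$ and use $(1-2ux+u^2)\varphi_u=\varphi_{u_j}$. The result is
\[   \int P_{\n}\varphi_{u_j}\,d\sigma=-2u\,\alpha_{\n,j}\int P_{\n-\vec e_j}\varphi_u\,d\sigma . \]
Apply \eqref{Yasym} to both integrals. The products telescope, and
\[   \alpha_{\n,j}=-\frac{1+o(1)}{4u}\,q^{n_j-1}(u_j-a_j)\prod_{i\neq j}\frac{q^{n_i}(u_j-a_i)}{u_j-u_i} . \]
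Since $u_j\to0$, this is the stated formula.
\end{proof}

\section{Nikishin systems}  \label{sec:4}
Let $\Delta_1=\Delta,\Delta_2,\ldots,\Delta_r$ be closed intervals with $\Delta_k\cap\Delta_{k+1}=\emptyset$. For $k\geq2$ they may be half-lines.
Let $\sigma_k$ be a positive measure on $\Delta_k$ with infinite support and $\int d\sigma_k(t)/(1+|t|)<\infty$. Define
\[   s_{j,j}=\sigma_j, \qquad ds_{k,j}(x)=\Bigl(\int\frac{ds_{k+1,j}(t)}{x-t}\Bigr)d\sigma_k(x), \quad k<j . \]
The measures $\mu_j=s_{1,j}$ form a Nikishin system \cite{Nik}, and we put $\sigma=\sigma_1$. Observe that $|x-t|\geq c\,(1+|x|+|t|)$ for $x\in\Delta_k$ and $t\in\Delta_{k+1}$, with some $c>0$.

We may assume that $\Delta_2$ is the convex hull of the support of $\sigma_2$ and, after a reflection, that $\Delta_2\subset(1,\infty)$. Put
\[   x_k=\inf\{T : (1,T) \textup{ contains at least $k$ points of the support of } \sigma_2\} . \]
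Then $x_k\to\infty$ if and only if $\sigma_2$ is discrete with no finite accumulation point, and in that case the $x_k$ are its mass points.
Throughout this section $n_1\geq\cdots\geq n_r$, and $N_k=n_k+\cdots+n_r$.

\subsection{Functions of the second kind}  \label{sec:4.1}
Let $P\not\equiv0$ be a real polynomial orthogonal to $E_{\n}$, and put
\[   \Psi_0=P, \qquad \Psi_k(z)=\int\frac{\Psi_{k-1}(x)}{z-x}\,d\sigma_k(x) . \]
The next lemma is the standard zero count for Nikishin systems \cite{Nik, GRS}. We include a proof because our measures need not have moments.

\begin{lemma}  \label{lem:count}
For $1\leq k<r$ the function $\Psi_k$ has finitely many zeros in $\Delta_{k+1}$. If there are $M$ of them, counted with multiplicity, and $H$ is a polynomial of degree $M$ with these zeros, then
\begin{equation}  \label{level}
   \int x^i\Psi_{k-1}(x)\frac{d\sigma_k(x)}{H(x)}=0, \qquad 0\leq i<n_k+M ,
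\end{equation}
and $\Psi_{k-1}$ has at least $n_k+M$ sign changes in $\Delta_k$. The same holds for $k=r$ with $M=0$ and $H=1$. In particular $\Psi_{k-1}$ has at least $N_k$ sign changes in $\Delta_k$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that $x^i\Psi_{k-1}\in L^1(\sigma_k)$ for $i<n_k$, and that $\int x^i\Psi_{k-1}\,ds_{k,j}=0$ for $j\geq k$ and $i<n_j$. For $k=1$ this is the hypothesis on $P$.
If it holds for $k$, then
\[   t^i\Psi_k(t)=\int\frac{x^i\Psi_{k-1}(x)}{t-x}\,d\sigma_k(x), \qquad i<n_k . \]
The right-hand side is $O(1/(1+|t|))$ on $\Delta_{k+1}$. For $j>k$ and $i<n_j$, Fubini's theorem gives
$\int t^i\Psi_k\,ds_{k+1,j}=-\int x^i\Psi_{k-1}\,ds_{k,j}=0$. This completes the induction.

Now let $H$ be formed from any $M$ zeros of $\Psi_k$ in $\Delta_{k+1}$. For $i<n_k+M$ the function $x^i/H(x)$ is a polynomial of degree less than $n_k$ plus partial fractions at these zeros, and \eqref{level} follows.
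If $\Psi_{k-1}$ has finitely many zeros in $\Delta_k$, then it does not vanish $\sigma_k$-almost everywhere, so \eqref{level} forces at least $n_k+M$ sign changes. In particular $M$ is bounded.
Starting from the polynomial $\Psi_0$, we see that every $\Psi_k$ has finitely many zeros in $\Delta_{k+1}$. The last claim follows by descending from $k=r$.
\end{proof}

It follows that $\n$ is normal and that $P_{\n}$ has $N$ simple zeros in $\Delta$. For $P=P_{\n}$ all the inequalities in the lemma are equalities, so $\Psi_{k-1}$ has exactly $N_k$ zeros in $\Delta_k$, all simple.

Fix a path of such multi-indices along which $n_2\to\infty$. Let $y_{N,1}<y_{N,2}<\cdots$ be the $N_2$ zeros in $\Delta_2$ of the function $\Psi_1$ that belongs to $P_N$, and put
\[   Q_N(x)=\prod_k\Bigl(1-\frac x{y_{N,k}}\Bigr), \qquad \tau_N=\sum_k\frac1{y_{N,k}} . \]
By \eqref{level} with $k=1$,
\begin{equation}  \label{exact}
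   P_N=\pi_N(\cdot\,;\sigma/Q_N) .
\end{equation}
These orthogonality relations give the usual formula
\begin{equation}  \label{Psi1}
   \Psi_1(t)=\frac{Q_N(t)}{P_N(t)}\,G_N(t), \qquad G_N(t)=\int\frac{P_N(x)^2}{t-x}\,\frac{d\sigma(x)}{Q_N(x)} .
\end{equation}

\begin{lemma}  \label{lem:zeros}
One has $\tau_N\to\sum1/x_k$, whether this sum is finite or not. If $\Delta_2$ is unbounded, then $y_{N,k}\geq x_k$, and $y_{N,k}\to x_k$ for every $k$.
\end{lemma}

\begin{proof}
If $\Delta_2$ is bounded, then $\tau_N\to\infty$ and the sum is infinite. So let $\Delta_2$ be a half-line. Then $\Delta_3$ lies to its left.
Let $H$ be the polynomial of the $N_3$ zeros of $\Psi_2$ in $\Delta_3$, with $H=1$ if $r=2$. By \eqref{level} with $k=2$ and by \eqref{Psi1}, $Q_N$ is an orthogonal polynomial of degree $N_2$ for
\[   V\,d\sigma_2, \qquad V=\frac{G_N}{P_N|H|} . \]
The moments of order less than $2N_2$ exist, because $V(t)=O(t^{-1-N-N_3})$ and $N+N_3\geq2N_2$.
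There is a point of the support before the first zero of $Q_N$ and between any two of its zeros, so $y_{N,k}\geq x_k$.

Let $x_k<T'<T$. The function $VP_N$ decreases on $\Delta_2$ and the zeros of $P_N$ are in $\Delta$. Hence $V$ decreases, and
\[   V(t)\leq V(T')\Bigl(\frac{T'+1}{t+1}\Bigr)^N, \qquad t\geq T' . \]
For $R\in\cP_k$ with a coefficient vector of length one we get
\[   \frac1{V(T')}\int(T-t)R^2V\,d\sigma_2\geq c-C\int_T^\infty t^{2k-1}\Bigl(\frac{T'+1}{t+1}\Bigr)^Nd\sigma_2(t), \]
where $c>0$ and $C$ are independent of $N$ and $R$. The last integral tends to zero.
The $y_{N,k}$ are the eigenvalues of the form $\int tR^2V\,d\sigma_2$ relative to $\int R^2V\,d\sigma_2$ on $\cP_{N_2}$. The min-max principle therefore gives $y_{N,k}<T$ for large $N$.
Thus $y_{N,k}\to x_k$, and the limit of $\tau_N$ follows from Fatou's lemma and $y_{N,k}\geq x_k$.
\end{proof}

\subsection{Convergence of the expansions}  \label{sec:4.2}

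\begin{theorem}  \label{thm:basis}
Consider a Nikishin system and a path with $n_1\geq\cdots\geq n_r$ and $n_2\to\infty$.
\begin{enumerate}
\item[\textup{(i)}] Suppose that $\sum1/x_k<\infty$, and put $g(x)=\prod_k(1-x/x_k)^{-1}$. Then, for every $\sigma$, the polynomials $P_N/\|P_N\|_\sigma$ are a Riesz basis of $L^2(\sigma)$,
the expansion of every $f\in L^2(\sigma)$ converges unconditionally to $f$, and $P_N(z)/\pi_N(z;g\sigma)\to1$ locally uniformly outside $\Delta$.
\item[\textup{(ii)}] Suppose that $\sum1/x_k=\infty$ and $\sigma'>0$ almost everywhere on $\Delta$. Write $y_{N,k}=\xi(v_{N,k})$. Then
\begin{equation}  \label{growth}
   \log\frac{\|P_N\|_\sigma}{\|\pi_N(\cdot\,;\sigma)\|_\sigma}=\bigl(1+o(1)\bigr)\sum_k\log(1+v_{N,k})\to\infty ,
\end{equation}
and there is $f\in L^2(\sigma)$ whose partial sums $\Pi_Nf$ are unbounded in $L^2(\sigma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
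In case (i), Lemma \ref{lem:zeros} and dominated convergence give $1/Q_N\to g$ uniformly on a neighborhood of $\Delta$. By \eqref{exact} we can apply Proposition \ref{prop:riesz} with $\varepsilon_N=0$.
The operator $\Pi_N$ fixes $P_M$ for $M<N$ and annihilates it for $M\geq N$, so it is the partial sum operator of this basis.

In case (ii) we have $\tau_N\to\infty$. For $0\leq t\leq1$ let $d\nu_{N,t}=d\sigma(x)/Q_N(tx)$ and $dm_{N,t}=p_N(x;\nu_{N,t})^2\,d\nu_{N,t}$.
Theorem \ref{thm:lopez}, applied to arbitrary sequences $t=t_N$, shows that $m_{N,t}\to\omega$ weakly, uniformly in $t$.
Differentiating $h_N=\int\pi_N^2\,d\nu_{N,t}$ and using orthogonality, we find
\[   \frac d{dt}\log h_N(\nu_{N,t})=\int\sum_k\frac x{y_{N,k}-tx}\,dm_{N,t}(x) . \]
After division by $\tau_N$ the integrands are uniformly bounded and equicontinuous on $\Delta$. We may therefore replace $m_{N,t}$ by $\omega$ with an error $o(\tau_N)$. Integration over $t$ gives
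\[   \log h_N(\sigma/Q_N)=\log h_N(\sigma)-\int\log Q_N\,d\omega+o(\tau_N) . \]
By \eqref{exact}, $\|P_N\|_\sigma^2=h_N(\sigma/Q_N)\int Q_N\,dm_{N,1}$. On $\Delta$ the function $\log Q_N$ decreases, with slope $O(\tau_N)$. Each interval $[-1,-1+\varepsilon]$ has $m_{N,1}$-measure bounded below for large $N$. Hence
\[   \log\int Q_N\,dm_{N,1}=\log Q_N(-1)+o(\tau_N) . \]
For $y=\xi(v)$ we have $1-x/y=(1-2vx+v^2)/(1+v^2)$, so that
\[   \log(1+1/y)-\int\log(1-x/y)\,d\omega(x)=2\log(1+v) . \]
Since $1/(2y)\leq v\leq1/y$, the sum in \eqref{growth} is comparable with $\tau_N$, and \eqref{growth} follows.
Finally $P_N=(I-\Pi_N)\pi_N(\cdot\,;\sigma)$. Therefore $\|\Pi_N\|\to\infty$, and the uniform boundedness principle gives the function $f$.
\end{proof}

\subsection{The recurrence relation}  \label{sec:4.3}
The next theorem makes no Nikishin assumption. It is an analogue of Krein's theorem \cite{AK} that a compact Jacobi matrix has a meromorphic continued fraction.
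Its proof uses minimal solutions, in the spirit of Perron and Pincherle.

\begin{theorem}  \label{thm:mero}
Let $\mu_1,\ldots,\mu_r$ be any compactly supported real measures for which the step-line is normal. Suppose that the coefficients in \eqref{step} are bounded, that
$\liminf|\gamma_{N,1}|>0$, and that $\gamma_{N,k}\to0$ for $2\leq k\leq r$. Then for every $j$ there is a meromorphic function $F_j$ on $\mathbb C$ such that $\mu_j=F_j\mu_1$ outside a finite set.
\end{theorem}

\begin{proof}
Choose $B>\sup_N(1+\sum_k|\gamma_{N,k}|)$ so that the supports lie in $(-B,B)$, and let $R>B$. For $|z|<R$ we look for solutions of
\begin{equation}  \label{minimal}
   u_{N-1}=\frac1{\gamma_{N,1}}\Bigl((z-\gamma_{N,0})u_N-u_{N+1}-\sum_{k=2}^r\gamma_{N,k}u_{N-k}\Bigr), \qquad N\geq N_0 ,
\end{equation}
with the $r-1$ values $u_{N_0-r},\ldots,u_{N_0-2}$ prescribed. Choose $\varepsilon>0$ small and then $N_0\geq r$ large. The right-hand side is then a contraction for the norm
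$\sup|u_N|\varepsilon^{-N}$, uniformly for $|z|<R$. This gives $r-1$ independent solutions, holomorphic in $z$ and uniformly bounded.
Since $\gamma_{N,r}\neq0$, they extend backwards to sequences $(u_N(z))_{N\geq0}$ that satisfy the recurrence \eqref{step}, with $x=z$, for all $N\geq r$.

For such a solution define a functional on polynomials by $L_z(P_N)=u_N(z)$. The functional $f\mapsto L_z((z-x)f)$ annihilates $P_N$ for $N\geq r$. So do $\mu_1,\ldots,\mu_r$, and by normality they are a basis for such functionals. Hence
\begin{equation}  \label{functional}
   L_z\bigl((z-x)f\bigr)=\sum_{j=1}^rc_j(z)\int f\,d\mu_j ,
\end{equation}
with $c_j$ holomorphic for $|z|<R$. By \eqref{step}, $|L_z(x^m)|\leq CB^m$. For $B<|z|<R$ we can therefore take $f=x^m$ in \eqref{functional}, multiply by $z^{-m-1}$ and sum over $m$. The left-hand side telescopes, and
\begin{equation}  \label{relation}
   u_0(z)=\sum_{j=1}^rc_j(z)\int\frac{d\mu_j(x)}{z-x} .
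\end{equation}
The left-hand side is holomorphic in the whole disk. Integration against $z^m\,dz$ over a circle shows that all moments of $\sum_jc_j(x)\,d\mu_j(x)$ vanish, so this measure is zero.

If all $c_j(z)$ vanish at a point with $B<|z|<R$, then $u_0(z)=0$ by \eqref{relation}, and so $L_z=0$ by \eqref{functional}. The $r-1$ vectors $(c_1,\ldots,c_r)$ are therefore independent over the field of meromorphic functions.
Given $j\geq2$, we can eliminate $r-2$ components and obtain a nontrivial relation $\tilde c_1\mu_1+\tilde c_j\mu_j=0$ with coefficients holomorphic for $|z|<R$.
Normality implies that $\mu_1$ has infinite support, so $\tilde c_j\not\equiv0$. Put $F_j=-\tilde c_1/\tilde c_j$.
The functions obtained for different $R$ agree on a bounded infinite set, so they define one meromorphic function on $\mathbb C$.
\end{proof}

For Nikishin systems the converse holds, and the size of the outer diagonals tells whether the expansions converge.

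\begin{theorem}  \label{thm:rec}
Consider a Nikishin system with $\sigma'>0$ almost everywhere on $\Delta$, along the step-line. Then
\begin{equation}  \label{cheb}
   \gamma_{N,0}\to0, \qquad \gamma_{N,1}\to\tfrac14, \qquad \gamma_{N,k}\to0 \quad (2\leq k\leq r)
\end{equation}
if and only if $x_k\to\infty$. In that case
\[   \sum_N\sum_{k=2}^r|\gamma_{N,k}|<\infty \qquad\textup{if and only if}\qquad \sum_k\frac1{x_k}<\infty . \]
\end{theorem}

\begin{proof}
If \eqref{cheb} holds, Theorem \ref{thm:mero} shows that $\int d\sigma_2(t)/(z-t)$ extends to a meromorphic function on $\mathbb C$. Hence $x_k\to\infty$.
From now on assume that $x_k\to\infty$ and that $N$ is large.

We first compare $Q_N$ and $Q_{N+1}$ by the interlacing argument of \cite{ALR}. Let $\Psi_1$ and $\tilde\Psi_1$ belong to $P_N$ and $P_{N+1}$.
A nontrivial real combination of these two polynomials is orthogonal to $E_{\n(N)}$ and has degree at most $N+1$. By Lemma \ref{lem:count}, the same combination of $\Psi_1$ and $\tilde\Psi_1$ has at least $N_2$ sign changes
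and at most $N_2+1$ zeros in $\Delta_2$. It therefore has no multiple zero there. So the Wronskian of $\Psi_1$ and $\tilde\Psi_1$ does not vanish on $\Delta_2$, the ratio $\tilde\Psi_1/\Psi_1$ is strictly monotone between its poles,
and the zeros of $Q_N$ and $Q_{N+1}$ interlace.

If $Q_{N+1}$ has one more zero than $Q_N$, interlacing means that
\begin{equation}  \label{interlace}
   y_{N+1,1}<y_{N,1}<y_{N+1,2}<y_{N,2}<\cdots .
\end{equation}
If the degrees are equal, then $\tilde\Psi_1/\Psi_1\to0$ at $+\infty$ by \eqref{Psi1}. The monotone ratio then has no zero beyond its last pole, and \eqref{interlace} holds again.
Let $I_N$ be the union of the disjoint intervals $(y_{N+1,k},y_{N,k})$, where a missing zero is put at $\infty$. Then
\[   d_N(z):=\log\frac{Q_N(z)}{Q_{N+1}(z)}=\int_{I_N}\Bigl(\frac1{t-z}-\frac1t\Bigr)dt, \qquad \eta_N:=\tau_{N+1}-\tau_N=\int_{I_N}\frac{dt}{t^2} . \]
On a fixed small ellipse $\Omega$ we have $|d_N|\leq C\eta_N$. Lemma \ref{lem:zeros} gives $\limsup\eta_N\leq1/x_k$ for every $k$, so $\eta_N\to0$.
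For $l\geq1$ and $t=\xi(v)$,
\[   D_N(l):=\int d_NT_l\,d\omega=\int_{I_N}\frac{v^l\,dt}{\sqrt{t^2-1}} . \]
Thus $0\leq D_N(l)\leq C\eta_N\delta^l$ and $D_N(1)\geq\eta_N/2$.

Put $\varepsilon_N=\eta_{N-r}+\cdots+\eta_N$, and let $p_k$ and $h_k$ refer to $\nu=\sigma/Q_N$. By \eqref{exact} and Proposition \ref{prop:pert},
\[   \frac{P_{N+j}}{\sqrt{h_{N+j}}}=p_{N+j}+\sum_{l\geq1}c_l^{(j)}p_{N+j-l}, \qquad |c_l^{(j)}|\leq C\varepsilon_N\delta^l, \qquad -r\leq j\leq1 , \]
with $c_l^{(0)}=0$. The functions $d_N/\varepsilon_N$ and $d_{N-1}/\varepsilon_N$ lie in a compact subset of $C(\Delta)$. The second estimate of Proposition \ref{prop:pert} and Theorem \ref{thm:lopez} therefore give, for fixed $l$,
\[   c_l^{(1)}=-D_N(l)+o(\varepsilon_N), \qquad c_l^{(-1)}=D_{N-1}(l)+o(\varepsilon_N) . \]
Also $\sqrt{h_{N+j}/h_N}\to2^{-j}$. Insert these expansions in \eqref{step}, and note that $xP_N=x\pi_N(x;\nu)$ is a combination of $p_{N+1},p_N,p_{N-1}$.
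Comparing the coefficients of $p_N,p_{N-1},\ldots,p_{N-r}$ in this order, we find
\[   \gamma_{N,0}=\int xp_N^2\,d\nu+O(\varepsilon_N), \qquad \gamma_{N,1}=\frac{h_N}{h_{N-1}}+O(\varepsilon_N), \qquad \gamma_{N,k}=O(\varepsilon_N)\quad(k\geq2) . \]
This proves \eqref{cheb}. If $\sum1/x_k<\infty$, then $\sum\eta_N<\infty$ by Lemma \ref{lem:zeros}, so the outer diagonals are summable.

Suppose finally that $\sum1/x_k=\infty$. Put $\gamma_{N,k}=0$ for $k>r$. The coefficient of $p_{N-k}$, for $k\geq2$, gives more precisely
\[   2^k\gamma_{N,k}=\tfrac12\bigl(D_N(k+1)-D_{N-1}(k-1)\bigr)+e_{N,k} , \]
where $e_{N,k}=o(\varepsilon_N)$ for fixed $k$. Every other term in this equation is $O(\varepsilon_N\delta^k)$, uniformly in $k$, and hence so is $e_{N,k}$. Thus $\sum_k|e_{N,k}|=o(\varepsilon_N)$.
When we sum over $k\geq2$ and $N\leq M$, the terms $D_N(l)$ with $l\geq3$ telescope. Since $\tau_M\to\infty$, we obtain
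\[   \sum_{N\leq M}\sum_{k=2}^r2^k\gamma_{N,k}=-\frac12\sum_{N<M}\bigl(D_N(1)+D_N(2)\bigr)+o(\tau_M)\leq-\Bigl(\frac14+o(1)\Bigr)\tau_M . \]
So the outer diagonals are not summable.
\end{proof}

\section{Concluding remarks}
For $\sigma'>0$ almost everywhere, Nikishin systems fall into three classes. If the support of $\sigma_2$ has a finite accumulation point, then the recurrence does not tend to the Chebyshev recurrence and some expansions diverge.
This class contains all Nikishin systems on compact intervals, and for these the norm of $\Pi_N$ grows exponentially along the step-line, by \eqref{growth}.
If $x_k\to\infty$ but $\sum1/x_k=\infty$, for instance if $x_k=k+1$, then the recurrence tends to the Chebyshev recurrence and yet some expansions diverge.
If $\sum1/x_k<\infty$, then the polynomials are a Riesz basis and the recurrence matrix, after a diagonal scaling, is similar to a Jacobi matrix.

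The multiple Askey--Wilson weights are a model for the third class. For $r=2$ and $0<qa_2<a_1<a_2<1$, the zeros and poles of $\varphi_{a_2}/\varphi_{a_1}$ interlace and the ratio tends to zero at $-\infty$.
Up to a sign, the weights then form a Nikishin system with $x_k=\xi(a_2q^{k-1})$, and Theorems \ref{thm:compare} and \ref{thm:basis} lead to the same limiting measure $\varphi_{a_1}\varphi_{a_2}\sigma$.
For other parameters and for $r\geq3$ we used no Nikishin structure; the identity \eqref{cauchy} took its place.

Some questions remain. Theorem \ref{thm:compare} says nothing about the finitely many multi-indices with $|\n|<N_0$. The divergence in Theorem \ref{thm:basis} was proved only for $\sigma'>0$ almost everywhere,
and Section \ref{sec:4} treats only decreasing multi-indices. It would also be interesting to know whether, for $p\neq1$, the outer diagonals in Theorem \ref{thm:rec} belong to $\ell^p$ exactly when $\sum x_k^{-p}<\infty$.

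\end{document}
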